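\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\rep}{\operatorname{rep}}

\begin{document}

\title[Repetitions in words of low complexity]
{Repetitions in words of low complexity and irrationality exponents: the optimal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud and Kim proved that the exponent of repetition of a Sturmian word is at most $\sqrt{10}-\frac32$. We show that this bound holds for every infinite word whose subword complexity satisfies $\limsup p(n)/n<\frac54$, and that $\frac54$ is optimal. We determine all the words which violate the bound at the threshold; their exponent of repetition is $\frac{3\sqrt5}{4}$. Consequently, if the irrationality exponent of an irrational number is less than $\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots$, then its expansion in any integer base satisfies $\limsup p(n)/n\ge\frac54$. Both constants are optimal in every base.
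\end{abstract}

\subjclass[2020]{68R15 (primary); 11A63, 11J82 (secondary)}
\keywords{Combinatorics on words, subword complexity, exponent of repetition, irrationality exponent}

\maketitle

\section{Introduction}

Let $\bx=x_1x_2\ldots$ be an infinite word over a finite alphabet, and let $p(n,\bx)$ be the number of its distinct factors of length $n$. By the theorem of Morse and Hedlund \cite{MH}, this function is bounded when $\bx$ is eventually periodic and strictly increasing otherwise. The word is \emph{Sturmian} if $p(n,\bx)=n+1$ for all $n$, and \emph{quasi-Sturmian} if $p(n,\bx)-n$ is eventually constant. We write
$$
P(\bx)=\limsup_{n\to+\infty}\frac{p(n,\bx)}{n}.
$$

Following Bugeaud and Kim \cite{BK}, let $r(n,\bx)$ be the length of the shortest prefix of $\bx$ in which some word of length $n$ occurs twice, overlaps being allowed. The \emph{exponent of repetition} of $\bx$ is
$$
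\rep(\bx)=\liminf_{n\to+\infty}\frac{r(n,\bx)}{n}.
$$
The main theorem of \cite{BK} is the sharp inequality
\begin{equation}\label{bound}
\rep(\bx)\le\sqrt{10}-\frac32=1.66227\ldots
\end{equation}
for Sturmian and quasi-Sturmian words.

We determine how far the assumption on the complexity can be relaxed. Inequality \eqref{bound} holds whenever $P(\bx)<\frac54$, with no recurrence assumption, and it fails for an explicit word with $P(\bx)=\frac54$. Up to a morphism and a finite prefix, this word is the only counterexample at the threshold. We deduce an optimal lower bound for the complexity of the expansions of real numbers of irrationality exponent less than $2.5099\ldots$

The results are stated, and compared with earlier work, in Sections 2 and 3. Section 4 describes words of low complexity by a sequence of elementary moves. In Section 5 we determine the sequences of moves which avoid long repetitions. The extremal words and the associated real numbers are studied in Section 6.

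\section{Repetitions in words of low complexity}

Our starting point is \cite[Theorems 3.4 and 3.6]{BK}.

\begin{theorem}[Bugeaud and Kim]\label{thBK}
Every quasi-Sturmian word satisfies \eqref{bound}, and equality holds for some Sturmian word.
\end{theorem}

Within the class of Sturmian words, Ohnaka and Watanabe \cite{OW} determined the gap below the value $\sqrt{10}-\frac32$; see also \cite{Sim,BL}. Words of larger complexity were considered in \cite{BK17,BK25,BKK}, with weaker conclusions than \eqref{bound}. For instance, Bugeaud, Kaneko and Kim \cite{BKK} proved that
$$
\rep(\bx)\le 2-\frac{4-3P}{2(1+2P)(2-P)}\qquad\text{if } 1\le P=P(\bx)<\frac43 .
$$
The right hand side is $\frac{11}{6}$ for $P=1$ and $\frac{41}{21}$ for $P=\frac54$. Our main result shows that nothing has to be lost in this range.

\begin{theorem}\label{main}
Every infinite word $\bx$ with $P(\bx)<\frac54$ satisfies
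$$
\rep(\bx)\le\sqrt{10}-\frac32,
$$
and equality is possible only if $\bx$ is quasi-Sturmian. The inequality is no longer true under the assumption $P(\bx)\le\frac54$.
\end{theorem}

To describe what happens at the threshold, let $\sigma$ be the substitution
$$
\sigma(0)=1010101,\qquad \sigma(1)=10,
$$
and put
$$
\bu=01\,\sigma(01)\,\sigma^2(01)\ldots=01\,101010110\,101010101\ldots
$$
Thus $\bu=01\,\sigma(\bu)$.

\begin{definition}
An infinite word is \emph{exceptional} if it equals $Wh(\bu)$, where $W$ is a finite word and $h$ is a morphism such that $h(0)$ and $h(1)$ are non-empty and end in different letters.
\end{definition}

\begin{theorem}\label{exc}
Every exceptional word $\bx$ satisfies
$$
P(\bx)=\frac54\qquad\text{and}\qquad\rep(\bx)=\frac{3\sqrt5}{4}=1.67705\ldots
$$
\end{theorem}

\begin{theorem}\label{class}
If $P(\bx)<1+\frac1{3.99}$ and $\rep(\bx)\ge\sqrt{10}-\frac32$, then $\bx$ is quasi-Sturmian or exceptional.
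\end{theorem}

Theorem \ref{main} follows at once from Theorems \ref{thBK}, \ref{exc} and \ref{class}. The constant $3.99$ has not been optimized; what matters is that it is less than $4$. For larger exponents of repetition, the method also gives the following estimate.

\begin{theorem}\label{general}
Let $\frac74\le\rho\le2$. Every infinite word $\bx$ with $\rep(\bx)\ge\rho$ satisfies
$$
P(\bx)\ge\min\Bigl\{\frac43,\ 2-\frac1{\rho(\rho-1)}\Bigr\}.
$$
\end{theorem}

\section{Rational approximation to numbers of low complexity and applications}

The irrationality exponent $\mu(\xi)$ of an irrational number $\xi$ is the supremum of the $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many rational solutions. Let $g\ge2$ be an integer and let $\bx$ be the sequence of base $g$ digits of the fractional part of $\xi$. We put $p(n,\xi,g)=p(n,\bx)$. By \cite[Theorem 4.2]{BK},
\begin{equation}\label{murep}
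\mu(\xi)\ge1+\frac{1}{\rep(\bx)-1}.
\end{equation}
The values of the right hand side at $\sqrt{10}-\frac32$ and at $\frac{3\sqrt5}4$ are
$$
\mu_0=\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots\qquad\text{and}\qquad
\mu_1=\frac{45+12\sqrt5}{29}=2.4769\ldots
$$

Adamczewski \cite{Ad} showed that $p(n,\xi,g)-n$ tends to infinity when $\mu(\xi)=2$. In \cite[Theorem 4.6]{BK} this is extended to $\mu(\xi)<\mu_0$, and it is shown that in every base some number of exponent $\mu_0$ has a Sturmian expansion. Lower bounds greater than $1$ for $\limsup p(n,\xi,g)/n$ were obtained in \cite{BK17} for $\mu(\xi)<2.19\ldots$ and in \cite{BK25} for $\mu(\xi)<2.324\ldots$; they do not exceed $1.208$. The bound of \cite{BKK} equals $\frac43$ for $\mu(\xi)=2$ and decreases to $1$ at $\mu(\xi)=2.2$. We obtain the optimal bound valid in the whole range $\mu(\xi)<\mu_0$.

\begin{theorem}\label{numbers}
Let $g\ge2$ be an integer. Every irrational number $\xi$ with $\mu(\xi)<\mu_0$ satisfies
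$$
\limsup_{n\to+\infty}\frac{p(n,\xi,g)}{n}\ge\frac54 .
$$
Equality holds for the number whose base $g$ digits are the letters of $\bu$, and this number has irrationality exponent $\mu_1<\mu_0$.
\end{theorem}

Let $c_g(\mu)$ be the infimum of $\limsup p(n,\xi,g)/n$ over the irrational numbers $\xi$ with $\mu(\xi)\le\mu$. Then
$$
c_g(\mu)=\tfrac54\quad\text{for }\mu_1\le\mu<\mu_0,\qquad c_g(\mu)=1\quad\text{for }\mu\ge\mu_0 .
$$
We do not determine $c_g(\mu)$ for $\mu<\mu_1$. However, \eqref{murep} and Theorems \ref{exc} and \ref{class} give $c_g(\mu)\ge1+\frac1{3.99}$ in that range, so $c_g$ jumps at $\mu_1$ as well as at $\mu_0$. Theorem \ref{general} and \eqref{murep} give
$$
c_g(\mu)\ge\min\Bigl\{\frac43,\ 4-\mu-\frac1\mu\Bigr\}\qquad\text{for }2\le\mu\le\frac73 .
$$
In particular, the bound $\frac43$, proved in \cite{BKK} for $\mu=2$, holds for all $\mu\le\frac{4+\sqrt7}{3}=2.215\ldots$

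As noted in \cite{BK}, Corollary 1 of Alladi and Robinson \cite{AR} implies that $\log(1+\frac1m)$ has irrationality exponent less than $\mu_0$ for $m\ge34$. This yields the following strengthening of \cite[Corollary 4.7]{BK}.

\begin{corollary}
For all integers $g\ge2$ and $m\ge34$, we have
$$
\limsup_{n\to+\infty}\frac{p\bigl(n,\log(1+\frac1m),g\bigr)}{n}\ge\frac54 .
$$
\end{corollary}

\section{Auxiliary combinatorial lemmas}

We write $p(m)$ for $p(m,\bx)$. A factor of $\bx$ is \emph{right special} if it is followed in $\bx$ by at least two different letters. Suffixes of right special factors are right special, and there are at most $p(m+1)-p(m)$ right special factors of length $m$.

The frames and moves defined below encode the evolution of Rauzy graphs made of two loops. This technique goes back to Arnoux and Rauzy \cite{ArRa}, and it was applied to words of low complexity in \cite{Ab,CP,BKK}. In particular, Lemmas \ref{start} and \ref{moves} are close to results of \cite[Sections 2 and 3]{BKK}, where non-recurrent words are also allowed. We follow, in addition, the exact position at which $\bx$ enters the loops, and we use the absence of long repetitions at every step.

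\subsection*{Frames and moves}
Let $A,B$ be non-empty words with different last letters, and let $w$ be the longest common prefix of $A^\infty$ and $B^\infty$. It is finite since $AB\ne BA$. It is characterized by the existence of letters $\alpha\neq\beta$ such that $w\alpha$ is a prefix of $Aw$ and $w\beta$ is a prefix of $Bw$. Hence every infinite product of $A$ and $B$ begins with $w\alpha$ or with $w\beta$, according as its first block is $A$ or $B$. In particular, $|w|<|AB|$.

\begin{definition}
A \emph{frame} of $\bx$ is a quadruple $(A,B,\tau,T)$, with $A,B$ as above and with integers $0\le\tau\le T\le\tau+|A|$, such that
$$
\bx=x_1\ldots x_\tau\,A'\,C_1C_2C_3\ldots,\qquad C_i\in\{A,B\},
$$
where $A'$ is the suffix of $A$ of length $t=T-\tau$. It is a \emph{square frame} if $C_1=A$. We attach to a frame the word $w$ and the integers
$$
a=|A|,\quad b=|B|,\quad n=|w|,\quad e=a+b-n\ge1,\quad E=e+\tau,\quad U=T+b.
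$$
\end{definition}

A factor of length $n+1$ of a product of $A$ and $B$ is a factor of $Aw$ or of $Bw$. Therefore every frame satisfies
\begin{equation}\label{upper}
p(n+1)\le\tau+a+b=n+E.
\end{equation}

We pass from one frame to another by regrouping the blocks $C_i$. If no two consecutive $C_i$ equal $A$, we may apply the move $M_0$ when $C_1=A$ and the move $M_1$ when $C_1=B$. If all the maximal runs of blocks $B$ in $(C_i)_{i\ge1}$ have the same length $k\ge1$, we may apply $M_2^k$ when $C_1=A$ and $M_3^k$ when $C_1=B$. The moves are defined by the second column of the following table, from which the other columns follow.
$$
\begin{array}{c|c|c|c|c}
\text{move}&\text{new frame}&\text{new }w&\text{increase of }E&\text{increase of }U\\ \hline
M_0&(BA,\,B,\,T,\,T+a)&Bw&t&a\\
M_1&(BA,\,B,\,\tau,\,T)&Bw&0&0\\
M_2^k&(A,\,AB^k,\,\tau,\,T)&Aw&(k-1)b&a+(k-1)b\\
M_3^k&(AB^k,\,A,\,\tau,\,T+kb)&Aw&(k-1)b&a+(k-1)b
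\end{array}
$$
We write $M_2,M_3$ for $M_2^1,M_3^1$. The moves $M_1,M_2,M_3$ are called \emph{regular} and the others \emph{irregular}. Only $M_0$ can change $\tau$, and only the moves with $k\ge2$ change $e$. If an irregular move increases $E$ by $\ell$, then the new value of $U$ is at least $n+\ell$.

An integer $\ell\ge0$ is \emph{admissible} for a frame if, for each length in $(n,n+\ell]$, there are two right special factors of that length ending in $w$.

\begin{lemma}\label{count}
Assume that $\bx$ is not eventually periodic.

(i) If a move increases $E$ by $\ell$, then $\ell$ is admissible for the frame to which it is applied.

(ii) Let $F$ be obtained by finitely many moves from a frame with parameters $n_0,E_0$, and let $\ell$ be admissible for $F$. Then, with the parameters of $F$,
$$
p(m+1)-m\ge E+\ell+\bigl(p(n_0+1)-n_0-E_0\bigr)\qquad\text{for }m\ge\max\{U,n+\ell\}.
$$
\end{lemma}

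\begin{proof}
Call a right special factor \emph{central} for a frame if it is a suffix of $w$ or ends in $w$, and \emph{lateral} otherwise. Since $(C_i)$ is not eventually periodic, there are arbitrarily long products $Z$ of blocks which are followed both by $A$ and by $B$. Then $Zw$ is right special. So there are central factors of every length.

The word $w$ is a suffix of the new $w$, so lateral factors remain lateral after a move. If $M_0$ applies, then $A'w$ is right special, because $C_1C_2=AB$. If $M_2^k$ or $M_3^k$ applies, then $B^{k-1}w$ is right special. In both cases this word has length $n+\ell$, where $\ell$ is the increase of $E$. Its $\ell$ suffixes longer than $w$ are central before the move and lateral after it, since $A$ and $B$ end in different letters. Together with the central factors of the new frame, they give (i).

By induction, $F$ has at least $E-E_0$ lateral factors with lengths in $(n_0,U]$. Under the assumptions of (ii), it also has at least $m-n_0+\ell$ central factors with lengths in $(n_0,m]$. The sum of these two numbers is at most $p(m+1)-p(n_0+1)$.
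\end{proof}

\begin{lemma}\label{start}
If $\bx$ is not eventually periodic and $P(\bx)<2$, then $\bx$ has frames with $n$ arbitrarily large and $p(n+1)=n+E$.
\end{lemma}

\begin{proof}
There are arbitrarily large $m$ with $p(m+1)=p(m)+1$. For such $m$ there is a single right special factor $w$ of length $m$, with two extensions $w\alpha,w\beta$. It occurs infinitely often, since $\bx$ is not eventually periodic. A factor of length $|w|+1$ has a unique continuation until it ends in $w$. Thus, cutting $\bx$ before each occurrence of $w$, we obtain a prefix $X$ followed by a product of two words $A,B$, where $Aw$ begins with $w\alpha$ and $Bw$ with $w\beta$. In particular, $AB\ne BA$ and $|w|<|AB|$.

If $A$ and $B$ end in the same letter $c$, then every occurrence of $w$ after the first is preceded by $c$. So $cw$ is the only right special factor of its length, and we replace $w$ by $cw$. This does not change $|A|$ or $|B|$. Hence, after finitely many steps, $A$ and $B$ have different last letters.

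Name $A$ and $B$ so that $X$ does not end in the last letter of $B$. Let $t$ be the length of the longest common suffix of $X$ and $A$, and put $T=|X|$, $\tau=T-t$. This defines a frame. The words $A,B,X$ have altogether $a+b+\tau$ distinct non-empty suffixes $Z$. Each $Zw$ is a factor of $\bx$ in which $w$ occurs only as a suffix and possibly as a prefix, so it is determined by its first $n+1$ letters. Thus equality holds in \eqref{upper}.
\end{proof}

\subsection*{Words without long repetitions}
For the rest of this section we fix real numbers $\lambda,K$ with $1\le\lambda\le1.51$ and $K\ge3$, we put $\delta=1+\lambda-\lambda^2>0$, and we assume that
\begin{equation}\label{param}
(\lambda,K)=(1.51,\,3.99)\qquad\text{or}\qquad K\delta>\lambda+1 .
\end{equation}
In both cases $K>\lambda(\lambda+1)$; in the second this follows from $1-\lambda\delta=(\lambda-1)^2(\lambda+1)\ge0$. Let $\bx$ satisfy
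\begin{equation}\label{hyp}
\rep(\bx)>1+\frac1\lambda,\qquad P(\bx)<1+\frac1K .
\end{equation}
It is not eventually periodic, since $\rep(\bx)>1$. There is $N_0$ such that $K(p(m+1)-m)\le m$ for $m\ge N_0$ and
\begin{equation}\label{period}
m\le(\lambda+1)(i+q)\quad\text{whenever $m\ge N_0$ and $x_{i+1}\ldots x_m$ has period $q$.}
\end{equation}
Indeed, if the latter inequality fails, then $L=m-i-q$ satisfies $r(L,\bx)\le m<(1+1/\lambda)L$, which is impossible for large $m$.

We fix a frame given by Lemma \ref{start} with $n\ge3N_0$, and we consider only frames obtained from it by moves. By Lemma \ref{count},
\begin{equation}\label{cost}
K(E+\ell)\le\max\{U,n+\ell\}\qquad\text{for every admissible }\ell.
\end{equation}

\begin{lemma}
Every such frame satisfies
\begin{align}
a&\le\lambda U+e,\label{R0}\\
U&\le\lambda a+(\lambda+1)\tau+e,\label{R3}\\
n+(k-1)b&\le\lambda U\qquad\text{if }C_1=\dots=C_k=B.\label{R1}
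\end{align}
Every such square frame satisfies
\begin{align}
U&\le(\lambda-1)a+(\lambda+1)\tau+e,\label{R2}\\
\delta U&\le(\lambda+1)\tau+\lambda e.\label{SQ}
\end{align}
\end{lemma}

\begin{proof}
Note that $T+n=U+a-e$. The words $w$ and $B^kw$ have period $b$, so \eqref{period} with $i=T$ gives \eqref{R0} and \eqref{R1}. The words $A'w$ and $A'Aw$ have period $a$, so \eqref{period} with $i=\tau$ gives \eqref{R3} and \eqref{R2}. Inserting \eqref{R0} in \eqref{R2} gives \eqref{SQ}.
\end{proof}

\begin{lemma}\label{moves}
A move can be applied to every such frame.
\end{lemma}

\begin{proof}
We first show that $a$ is not admissible. Suppose that it is. By \eqref{R3} we have $U<K(E+a)$, so \eqref{cost} gives $K(E+a)\le n+a\le2a+b$, that is,
$$
b\ge(K-2)a+KE.
$$
In the first case of \eqref{param}, this contradicts \eqref{R3}, since $b\le U$. In the second case, put $D=U-a$, so that $D\ge b-a\ge KE>0$. As $w$ has periods $a$ and $b$, its prefix of length $n-a$ has period $b-a$. In $\bx$, this prefix starts after position $T$ and ends at position $U-e\ge\frac23b\ge\frac13n\ge N_0$. Thus \eqref{period} gives $a\le\lambda D+e$. By \eqref{R3}, we have $D\le(\lambda-1)a+(\lambda+1)\tau+e$. Hence $K\delta E\le\delta D\le(\lambda+1)E$, contrary to \eqref{param}.

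Now assume that neither $M_0$ nor $M_1$ applies. Then $AA$ and $AB$ both occur in $(C_i)$, so $Aw$ is right special. If two maximal runs of blocks $B$, each preceded by a block $A$, had lengths $i<j$, then $AB^iw$ would be right special and $a$ would be admissible. So all these runs have the same length $k$.

It remains to exclude that $(C_i)$ begins with a maximal run of $i\ge1$ blocks $B$, where $i\ne k$. In that case $A'B^{\min\{i,k\}}w$ is right special, so $\min\{a,t+b\}$ is admissible. This minimum is therefore $t+b$. By \eqref{cost} and \eqref{R1},
$$
KU\le K(E+t+b)\le\max\{U,n+t+b\}\le(\lambda+1)U,
$$
which contradicts $K\ge3$.
\end{proof}

We thus obtain an infinite sequence of frames, along which $n$ tends to infinity and $U$ is non-decreasing.

\begin{lemma}\label{irreg}
Assume that $\bx$ is not quasi-Sturmian. Then infinitely many moves are irregular. After the first of them, every frame satisfies
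\begin{equation}\label{inv}
KE\le U\le(\lambda+1)(E+b),
\end{equation}
and irregular moves are applied only to square frames.
\end{lemma}

\begin{proof}
If only finitely many moves were irregular, $E$ would be bounded. By \eqref{upper}, the non-decreasing sequence $p(m)-m$ would then be eventually constant.

Denote by $E',U',b'$ the parameters after a move. For an irregular move with $E'=E+\ell$, Lemma \ref{count} (i) and \eqref{cost} give $KE'\le\max\{U,n+\ell\}\le U'$. Regular moves preserve this inequality.

For $M_0$, inequality \eqref{R0} gives
$$
U'=U+a\le(\lambda+1)(U+e)=(\lambda+1)(E'+b').
$$
For $M_2^k$ and $M_3^k$, inequality \eqref{R3} gives
$$
U'=U+a+(k-1)b\le(\lambda+1)(E'+a)\le(\lambda+1)(E'+b').
$$
The move $M_1$ changes none of $U,E,b$. This proves \eqref{inv}.

Finally, if $M_3^k$ with $k\ge2$ were applied to a frame satisfying \eqref{inv}, then \eqref{cost} with $\ell=(k-1)b$ and \eqref{R1} would give $K(E+b)\le\lambda U\le\lambda(\lambda+1)(E+b)$, which is false.
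\end{proof}

\section{Proofs of Theorems \ref{class} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that the conclusion fails. For $\lambda=1/(\rho-1)$ we have
$$
2-\frac1{\rho(\rho-1)}=1+\frac{\delta}{\lambda+1}.
$$
Taking $\lambda$ slightly larger, we can therefore choose $K\ge3$ such that $K\delta>\lambda+1$ and \eqref{hyp} holds. By Theorem \ref{thBK}, the word $\bx$ is not quasi-Sturmian. Lemma \ref{irreg} provides a square frame with $KE\le U$. Then \eqref{SQ} gives $K\delta E\le(\lambda+1)E$, a contradiction.
\end{proof}

In the rest of this section, $\bx$ satisfies the assumptions of Theorem \ref{class} and is not quasi-Sturmian. Since $1+1/1.51=1.66225\ldots<\sqrt{10}-\frac32$, Section 4 applies with
$$
\lambda=1.51,\qquad K=3.99,\qquad\delta=0.2299 .
$$
We consider only frames which come after the first irregular move. By \eqref{SQ}, square frames satisfy
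\begin{equation}\label{SQn}
U\le10.92\,\tau+6.57\,e.
\end{equation}
When two frames $F$ and $F^*$ are compared, the parameters of $F^*$ carry a star.

\begin{lemma}\label{noM2k}
No move $M_2^k$ with $k\ge2$ occurs.
\end{lemma}

\begin{proof}
Suppose that such a move is applied to $F$, and put $\ell=(k-1)b\ge b$. By \eqref{inv} we have $U<K(E+\ell)$. So \eqref{cost} gives $K(E+\ell)\le n+\ell\le a+2\ell$, that is,
\begin{equation}\label{A1}
a\ge3.99\,E+1.99\,\ell .
\end{equation}
Let $F^*$ be the next square frame, which exists by Lemma \ref{irreg}. The remaining moves leading to $F^*$ are $M_1$ or $M_3$. Hence $\tau^*=\tau$ and $e^*=e+\ell$, and $U^*\le11E+7\ell$ by \eqref{SQn}.

The successor of $F$ has block lengths $(a,a+\ell+b)$, and its value of $U$ is $U+\ell+a$. In all the later frames up to $F^*$, the first block length is at least $2a+\ell$. Applying $M_3$ to one of these would give $U^*\ge3a+2\ell>11E+7\ell$. So $M_3$ is applied to the successor of $F$ or not at all. Let $m-1\in\{0,1\}$ be the number of moves $M_3$ and $j$ the number of moves $M_1$. Then
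$$
U^*=U+\ell+ma,\qquad
a^*=\begin{cases}a+j(a+\ell+b)&\text{if }m=1,\\ (j+2)a+\ell+b&\text{if }m=2.\end{cases}
$$

$\bullet$ If $j\le m$, then $a^*\le2ma+2\ell$, and \eqref{R2} for $F^*$ gives
$$
U\le0.04\,a+1.02\,\ell+2.51\,\tau+e .
$$
By \eqref{A1}, we have $1.02\,\ell\le0.52\,a-2.07E$. Using \eqref{R0} and \eqref{inv}, we reach the contradiction
$$
U\le0.56(a-e)+0.44\,\tau\le\Bigl(0.56\cdot1.51+\frac{0.44}{3.99}\Bigr)U<U.
$$

$\bullet$ If $m=1$ and $j\ge2$, then \eqref{R0} for $F^*$ and \eqref{inv} for $F$ give
$$
1.49\,a\le1.51\,U+0.51\,\ell-2b+e\le4.8\,E+2.4\,\ell,
$$
contrary to \eqref{A1}.

$\bullet$ If $m=2$ and $j\ge3$, then \eqref{R0} for $F^*$ gives $1.98\,a\le1.51(U+\ell)+e$. With \eqref{R2} for $F$, this yields $1.2\,a\le3.8\,E+1.6\,\ell$, again contrary to \eqref{A1}.
\end{proof}

Consequently $e$ is constant, the only moves are $M_0,M_1,M_2,M_3$, and $M_0$ occurs infinitely often. Call a frame \emph{critical} if $M_0$ is applied to it. Critical frames are square frames.

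Since the first inequality in \eqref{hyp} is strict, \eqref{period} holds for large $m$ with a slightly smaller $\lambda$, and hence with $m+e$ on its left hand side. After discarding finitely many frames, we may thus omit $e$ from \eqref{R0}, \eqref{R2} and \eqref{SQn}:
\begin{gather}
a\le1.51\,U\quad\text{for all frames},\label{B1}\\
U\le0.51\,a+2.51\,\tau,\qquad U\le10.92\,\tau\quad\text{for square frames}.\label{B2}
\end{gather}
Together with $3.99\,\tau\le U$, these inequalities give
\begin{equation}\label{tau}
0.06\,a\le\tau\le0.35\,a\quad\text{for square frames}.
\end{equation}
For a critical frame, \eqref{cost} with $\ell=t$ gives $3.99\,T\le\max\{U,n+t\}\le U+a-\tau$. Thus
\begin{equation}\label{B3}
2.99\,T+\tau\le a+b\quad\text{for critical frames}.
\end{equation}

\begin{lemma}\label{shape}
With finitely many exceptions, square frames satisfy $b\le0.54\,a$, and critical frames satisfy $3.1\,T\le a+b$ and $T\le a/2$.
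\end{lemma}

\begin{proof}
By \eqref{B2}, a square frame satisfies $b\le0.51\,a+2.51\,\tau-T$. Since $T\ge\tau$, we get $b\le1.04\,a$ from \eqref{tau}. So critical frames have $T\le0.69\,a$, by \eqref{B3}.

The move $M_0$ replaces $(\tau,T)$ by $(T,T+a)$, while the other moves preserve $\tau$ and do not decrease $T$. Hence $T\ge2.44\,\tau$ in all later frames. Later square frames therefore satisfy $b\le0.51\,a+0.07\,\tau\le0.54\,a$.

If such a frame is critical, then $T\le0.52\,a$ by \eqref{B3}, so $\tau\ge0.11\,T$ by \eqref{tau}. Using \eqref{B3} again, we get $3.1\,T\le a+b\le1.54\,a$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{class}]
Let $F$ and $F^*$ be consecutive critical frames beyond the exceptions of Lemma \ref{shape}. Put $Q=a+b$, so that $Q\ge3.1\,T$ and
\begin{equation}\label{Q}
1.51(Q+T)\le2Q.
\end{equation}
We have $\tau^*=T$ and $T^*\ge T+a$. By \eqref{B3} and \eqref{B1},
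$$
2.99\,T^*\le a^*+b^*\le1.51\,T^*+2.51\,b^*,
$$
so $b^*\ge0.58\,T^*$. In particular $b^*>b$. Moreover, $1.58\,T^*\le U^*\le10.92\,T$ by \eqref{B2}, whence $T^*<7T$.

Since $b^*>b$, a move $M_2$ or $M_3$ occurs between $F$ and $F^*$. The first one is preceded by $M_0$ and by $j\ge0$ moves $M_1$. It is applied to a frame $G$ with block lengths $(v,b)$, where $v=Q+jb$, and whose values of $\tau$ and $U$ are $T$ and $Q+T$. By \eqref{B1} and \eqref{Q}, we have $v\le2Q\le3.08\,a$. After this move, the second block length is at least $Q$ and the value of $U$ is $Q+T+v\ge7.2\,T$.

There is no second move $M_2$ or $M_3$ before $F^*$. Indeed, $M_3$ would give $T^*\ge7.2\,T$. The move $M_2$ would be applied to a square frame with first block length at least $Q/0.54\ge5.7\,T$, and would give $U^*\ge12.9\,T$. Hence $F^*$ is reached after $i\ge0$ further moves $M_1$. We have $U^*=Q+T+v$ and
$$
(a^*,b^*)=\begin{cases}\bigl((i+1)v+ib,\ v+b\bigr)&\text{if $M_2$ is applied to }G,\\
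\bigl((i+1)v+b,\ v\bigr)&\text{if $M_3$ is applied to }G.\end{cases}
$$

If $i\le1$, then $a^*\le2v+b$, and \eqref{B2} for $F^*$ gives $a+0.49\,b\le0.02\,v+1.51\,T<a$, which is absurd. On the other hand, \eqref{B1} and \eqref{Q} give
\begin{equation}\label{astar}
a^*\le2Q+1.51\,v<4v,
\end{equation}
so $i\le2$. Thus $i=2$, and $b^*/a^*\ge v/(3v+b)>0.29$, because $b/v\le0.54/1.54$. Applying this to the preceding pair of critical frames, we may assume that $b>0.29\,a$.

If $j\ge1$, then $v\ge a+2b$. Since $a^*\ge3v+b$, inequality \eqref{astar} gives $1.98\,b\le0.51\,a$, which is false. So $j=0$ and $v=Q$. If $M_2$ were applied to $G$, then \eqref{B2} for $G$ would give $0.49\,Q\le1.51\,T$, contrary to $Q\ge3.1\,T$.

We have shown that, from some critical frame $(A,B,\tau,T)$ on, the moves are $M_0,M_3,M_1,M_1$, repeated for ever. These four moves replace $(A,B)$ by $(BABABAB,BA)$ and append $AB$ to the prefix of length $T$. With $h(0)=A$ and $h(1)=B$, we conclude that
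$$
\bx=x_1\ldots x_T\,h(01)\,h(\sigma(01))\,h(\sigma^2(01))\ldots=x_1\ldots x_T\,h(\bu).
$$
So $\bx$ is exceptional.
\end{proof}

\section{Proofs of Theorems \ref{exc} and \ref{numbers}}

Let $\bx=Wh(\bu)$ be exceptional, and let $F_0$ be the frame $(A,B,|W|,|W|)$ with $A=h(0)$ and $B=h(1)$. Since $\bu=01\sigma(\bu)$, its block sequence is $AB$ followed by a product of $(BA)^3B$ and $BA$. So $M_0$ applies. In terms of the new blocks, the sequence is $B$ followed by a product of $A^3B$ and $A$, so $M_3$ applies. The sequence becomes a product of $B^2A$ and $B$, and two moves $M_1$ lead to a frame $F_1$ with blocks $h(\sigma(0)),h(\sigma(1))$, whose block sequence is again given by $\bu$.

Iterating, we get frames $F_k$, whose parameters carry the index $k$. The words $w_k$ are right special and arbitrarily long, so $\bx$ is not eventually periodic. The parameter $e$ is constant, and
$$
a_{k+1}=3a_k+4b_k,\quad b_{k+1}=a_k+b_k,\quad T_{k+1}=T_k+a_k+b_k,\quad\tau_{k+1}=T_k.
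$$
Put $m_k=n_k+t_k$ and $\varphi=\frac{1+\sqrt5}2$. As $k$ tends to infinity, $a_{k+1}/a_k\to2+\sqrt5$ and
\begin{equation}\label{limits}
\frac{b_k}{a_k}\to\frac{\sqrt5-1}4,\qquad\frac{T_k}{a_k}\to\frac\varphi4,\qquad
\frac{\tau_k}{a_k}\to\frac{3-\sqrt5}8,\qquad\frac{m_k}{a_k}\to\varphi .
\end{equation}

\begin{lemma}\label{compl}
We have $P(\bx)=\frac54$.
\end{lemma}

\begin{proof}
Put $f(m)=p(m+1)-m$. Let $k$ be large, so that $U_k+e\le m_k\le n_{k+1}$. By Lemma \ref{count}, the integer $t_k$ is admissible for $F_k$ and $f(m_k)\ge T_k-O(1)$. Since $T_k/m_k\to\frac14$, we get $P(\bx)\ge\frac54$.

The function $f$ is non-decreasing, so \eqref{upper} gives $f(m)\le E_{k+1}=T_k+e$ for $m\le n_{k+1}$. As $t_k$ is admissible, $f$ is strictly increasing on $[n_k,m_k]$, where consequently $f(m)\le T_k+e-(m_k-m)$. Hence $f(m)/m\le(T_k+e)/m_k$ for $n_k\le m\le n_{k+1}$, and $P(\bx)\le\frac54$.
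\end{proof}

\begin{lemma}\label{expo}
Assume that the letters of $\bx$ are digits in base $g$, that the difference of any two distinct letters is prime to $g$, and that the runs of $0$ and of $g-1$ in $\bx$ have bounded length. Then $\xi=\sum_{i\ge1}x_ig^{-i}$ has irrationality exponent $\mu_1$.
\end{lemma}

\begin{proof}
For large $k$, write $F_k=(A,B,\tau,T)$ and $X=x_1\ldots x_T$. We approximate $\bx$ by the three words in the table below. The third comes from the frame $(BAB,BA,T,T+a+b)$ reached from $F_k$ by $M_0$ and $M_3$, whose first block $C_1$ is $BA$. We denote by $N$ the sum of the indicated lengths of the preperiod and of the period, and by $N+L$ the exact length of the common prefix with $\bx$. The value of $L$ follows from the fact that products of blocks beginning with different blocks agree exactly along the word $w$ of the frame.
$$
\begin{array}{c|c|c|c|c|c}
\text{word}&\text{preperiod}&\text{period}&L&\lim N/a&\lim L/a\\ \hline
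XB^\infty&T&b&a-e&0.713\ldots&1\\
XA^\infty&\tau&a&n+t&1.095\ldots&1.618\ldots\\
XAB(BAB)^\infty&T&a+2b&2a+2b-e&2.022\ldots&2.618\ldots
\end{array}
$$
List these words for successive $k$, in this order. Let $\eta_j$ be the rational number whose expansion is the $j$-th word, $q_j$ its reduced denominator, and $N_j,L_j$ the corresponding lengths. By \eqref{limits},
\begin{equation}\label{ratios}
\limsup_{j\to+\infty}\frac{L_j}{N_j}=\frac{8\varphi}{11-\sqrt5}=\mu_1-1,\qquad
N_{j}\le1.3\,L_{j-1}\ \text{ for large }j.
\end{equation}
By the assumption on runs, the numbers $g^i\xi$ stay away from the integers. Hence $|\xi-\eta_j|\asymp g^{-N_j-L_j}$, with implied constants independent of $j$.

We claim that $q_j\asymp g^{N_j}$. Write the $j$-th word as $YV^\infty$, with the lengths given in the table. The last letters of $Y$ and $V$ differ. For the first row, this holds because $X$ ends in the last letter of $A$. For the other rows, we need that, in the relevant frame, $x_\tau$ differs from the letter preceding $A'$ in $A$. This is true just after a move $M_0$ with $t\ge1$, the two letters being the last letters of the former blocks, and it is preserved by $M_1$ and $M_3$.

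Denote by $[Z]$ the integer with base $g$ digits $Z$. Then
$$
\eta_j=\frac{[YV]-[Y]}{g^{|Y|}(g^{|V|}-1)} .
$$
By the above, the numerator is prime to $g$. It is congruent to $[V]$ modulo $g^{|V|}-1$. The word $V$ is a cyclic shift of one of the blocks $A,B$ of the relevant frame, and a cyclic shift multiplies $[V]$ by a power of $g$ modulo $g^{|V|}-1$. So the greatest common divisor of the numerator and the denominator divides
$$
[A](g^{|B|}-1)-[B](g^{|A|}-1)=[AB]-[BA].
$$
This integer is non-zero and less than $g^e$ in absolute value, since $AB$ and $BA$ differ only in their last $e$ letters. The claim follows. By \eqref{ratios},
$$
\limsup_{j\to+\infty}\frac{-\log|\xi-\eta_j|}{\log q_j}=\mu_1 .
$$

The other rational numbers are handled by the usual gap argument. Let $p/q$ be different from all the $\eta_j$, with $q$ large, and let $j$ be the least index with $q_j|\xi-\eta_j|\le1/(2q)$. By minimality, $q\gg g^{L_{j-1}}$, so $q_j\ll q^{1.3}$ by \eqref{ratios}. Therefore
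$$
\Bigl|\xi-\frac pq\Bigr|\ge\frac1{qq_j}-|\xi-\eta_j|\ge\frac1{2qq_j}\gg q^{-2.3}.
$$
Since $2.3<\mu_1$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
The value of $P(\bx)$ is given by Lemma \ref{compl}. In the square frame $F_k$, the factor $A'Aw$ has period $a_k$, so $r(m_k,\bx)\le m_k+a_k+\tau_k$. By \eqref{limits},
$$
\rep(\bx)\le1+\frac{11-\sqrt5}{8\varphi}=\frac{3\sqrt5}4 .
$$
For the reverse inequality, take a large prime $g$ and rename the letters of $\bx$ as distinct elements of $\{1,\ldots,g-2\}$. Lemma \ref{expo} and \eqref{murep} then give $\rep(\bx)\ge\mu_1/(\mu_1-1)=\frac{3\sqrt5}4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}]
If $\mu(\xi)<\mu_0$, then the expansion $\bx$ of $\xi$ satisfies $\rep(\bx)>\sqrt{10}-\frac32$ by \eqref{murep}. So $P(\bx)\ge\frac54$, by Theorem \ref{main}. The word $\bu$ is written over $\{0,1\}$ and contains neither $00$ nor $111$. Hence Lemmas \ref{compl} and \ref{expo} apply to it in every base $g\ge2$, which gives the second assertion.
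\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. Aberkane, \emph{Words whose complexity satisfies $\lim p(n)/n=1$}, Theoret. Comput. Sci. 307 (2003), 31--46.

\bibitem{Ad} B. Adamczewski, \emph{On the expansion of some exponential periods in an integer base}, Math. Ann. 346 (2010), 107--116.

\bibitem{AR} K. Alladi and M. L. Robinson, \emph{Legendre polynomials and irrationality}, J. Reine Angew. Math. 318 (1980), 137--155.

\bibitem{ArRa} P. Arnoux and G. Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France 119 (1991), 199--215.

\bibitem{BKK} Y. Bugeaud, H. Kaneko and D. H. Kim, \emph{On the irrationality exponent of real numbers with low complexity expansion}, arXiv:2510.17177.

\bibitem{BK17} Y. Bugeaud and D. H. Kim, \emph{On the $b$-ary expansions of $\log(1+\frac1a)$ and ${\rm e}$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017), 931--947.

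\bibitem{BK} Y. Bugeaud and D. H. Kim, \emph{A new complexity function, repetitions in Sturmian words, and irrationality exponents of Sturmian numbers}, Trans. Amer. Math. Soc. 371 (2019), 3281--3308; arXiv:1510.00279.

\bibitem{BK25} Y. Bugeaud and D. H. Kim, \emph{On the $b$-ary expansion of a real number whose irrationality exponent is close to $2$}, arXiv:2510.02059.

\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Combinatorial structure of Sturmian words and continued fraction expansions of Sturmian numbers}, arXiv:2104.09239.

\bibitem{CP} D. Creutz and R. Pavlov, \emph{Low complexity subshifts have discrete spectrum}, arXiv:2302.10336.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. 60 (1938), 815--866.

\bibitem{OW} S. Ohnaka and T. Watanabe, \emph{A gap of the exponents of repetitions of Sturmian words}, Mosc. J. Comb. Number Theory 10 (2021), 203--234.

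\bibitem{Sim} D. Sim, \emph{The spectrum of the exponents of repetition}, arXiv:2106.11628.

\end{thebibliography}

\end{document}
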